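\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The twisted String orientation]{The twisted String orientation over $BE_8$ and $K(\Z,4)$ does not split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that twisted String bordism has no Anderson--Brown--Peterson splitting at the prime $2$, and that its map to twisted $tmf$-homology has cokernels of unbounded exponent. Rationally, we identify twisted $tmf$ with the Madsen--Tillmann spectrum of twisted String $7$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles, in the negative, the twisted form of the splitting problem for String bordism. A class $\tau\in H^4(X;\Z)$ twists both the String bordism and the $tmf$-homology of a space $X$. The orientation $\sigma\colon MString\to tmf$ of \cite{AHR} then gives a map of spectra
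\[
\sigma_X\colon MString(X;\tau)\to tmf(X;\tau),
\]
and on homotopy groups a map $\Omega_*^{String}(X;\tau)\to tmf_*(X;\tau)$ \cite{ABG}. The case $X=BE_8\times BE_8$ describes the backgrounds of the heterotic string. Hill used the connectivity of $\sigma$ to compute the untwisted groups of this space through dimension $14$ \cite{Hill}, and Debray and Yu adapted the method to twists \cite{DY}. We ask whether twisted $tmf$ remains a summand in all dimensions.

For Spin bordism the answer is yes. Anderson, Brown, and Peterson split $ko$ off $MSpin$ at $2$ \cite{ABP}, and Hebestreit and Joachim extended their splitting to all twists by $w_1$ and $w_2$ \cite{HJ}. It is an old conjecture that $tmf$ likewise splits off $MString$ at $2$; see \cite{DevThom}. In its favor, $\sigma$ splits in mod $2$ cohomology \cite{BM} and is onto in homotopy \cite{DevSurj}, and there are partial $K(2)$-local splittings \cite{LS,Tokic}. We neither prove nor disprove this untwisted conjecture. Our first two theorems show that no solution of it can be compatible with twists. In both, everything is localized at $2$.

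\begin{thm}\label{thm:E8}
Let $X$ be $BE_8$, $BE_8\times BE_8$, or $K(\Z,4)$, and let $\tau$ be nonzero mod $2$. Then $\sigma_X$ is not surjective on $H_{21}(-;\Z/4)$. Hence it has no section, and
\[
\Omega_*^{String}(X\times F;\tau)\to tmf_*(X\times F;\tau)
\]
fails to be surjective for some finite complex $F$. In degrees below $21$, the map $\sigma_X$ is surjective in homology for all spaces, twists, and coefficients.
\end{thm}

The failure cannot be repaired by allowing a bounded denominator, nor by replacing $tmf$ with another spectrum of comparable size. Say that a spectrum $E$ has \emph{polynomial growth} if it is bounded below and $\sum_{i\le n}\dim \pi_iE\otimes\Q$ is bounded by a polynomial in $n$. Examples are $ko$, $tmf$, connective $tmf$ with level structure, and finite wedges of their suspensions.

\begin{thm}\label{thm:unbounded}
\leavevmode
\begin{enumerate}
\item For each $N>0$ there are a finite complex $Y$, a twist $\tau$, and a class $z\in tmf_*(Y;\tau)$ such that $Nz$ is not in the image of $\Omega_*^{String}(Y;\tau)$.
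\item Let $E$ be a local system of spectra over $K(\Z,4)$ whose fiber has polynomial growth. Then every composite $MString\to E\to MString$ of maps of local systems is zero on $\pi_0$ of the fiber.
\end{enumerate}
\end{thm}

Behind these results is the fact that $p_5,p_9,p_{17},\dots$ become divisible by $2$, modulo torsion, on String bundles. Following this divisibility through all degrees also gives a positive result. Let $BString(7)$ be the fiber of $p_1/2\colon BSpin(7)\to K(\Z,4)$, and let $V$ be the universal bundle. The Madsen--Tillmann spectrum $MTString(7)$ is the Thom spectrum of $-V$.

\begin{thm}\label{thm:seven}
The composite $\Sigma^7MTString(7)\to MString\to tmf$ is a rational equivalence. The same holds after twisting by any $(X,\tau)$.
\end{thm}

As a consequence, the Witten genus identifies the primitive stable rational homology of $B\mathrm{Diff}(\#^gS^3\times S^3,D^6)$ in degree $4k-6$ with the quasimodular forms of weight $2k$ (Corollary~\ref{cor:GRW}).

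The proof of Theorem~\ref{thm:seven} is modeled on the $Q_0$-homology step of \cite{ABP}. There one uses the Pontryagin monomials that avoid $p_1$, and here we use those that avoid $p_1$, $p_2$, and $p_3$. The new difficulty is that these must be divided by $2$ infinitely often. Similar divisions occur in Thomas' integral classes for $BSpin$ \cite{Thomas}.

\section{Cohomological Reductions}

From now on spectra are localized at $2$, and (co)homology has coefficients in $\F_2$ unless others are shown. We write $K=K(\Z,4)$, and $\alpha(n)$ for the sum of the binary digits of $n$. For a space or spectrum $Y$ of finite type, we put
\[
L(Y)=H^*(Y;\Z_{(2)})/\text{torsion}.
\]

\subsection{Reduction to Ordinary Homology}

We recall the construction of the twists \cite{ABG,DY}. Let $\lambda=p_1/2\colon BSpin\to K$. The Thom spectra of the fibers of $\lambda$ form a local system of free rank one $MString$-modules over $K$. Extending scalars along $\sigma$ gives a local system with fiber $tmf$. The fibers of the map between them form a third local system, whose fiber $I$ is the fiber of $\sigma$.

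For a local system $E$ over $K$ and a map $\tau\colon X\to K$, we write $E(X;\tau)$ for the homotopy colimit of $\tau^*E$. There is a Serre spectral sequence
\[
H_p\big(X;H_q(E)\big)\Longrightarrow H_{p+q}\big(E(X;\tau)\big)
\]
for any coefficients. The cohomology of $E(X;\tau)$ is a module over that of $X$, naturally in $E$.

If $Z_\tau$ is the homotopy pullback of $\lambda$ along $\tau$, then $MString(X;\tau)$ is the Thom spectrum of $Z_\tau\to BSpin$. In particular $MString(K;\iota)=MSpin$, where $\iota$ is the fundamental class. Since $K$ is simply connected, extending scalars along $tmf\to H\Z$ gives a constant local system. So $tmf(X;\tau)$ has an integral Thom class $U$, which pulls back to the usual one.

\begin{lem}\label{lem:finite}
Let $z\in H_*(tmf(X;\tau);\Z/2^r)$, and suppose that $Nz$ is not in the image of $\sigma_X$. Then there are a finite subcomplex $X_0\subset X$, a finite complex $F$, and a class $z'\in tmf_*(X_0\times F;\tau)$ such that $Nz'$ does not come from twisted String bordism, either over $X_0\times F$ or over $X\times F$.
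\end{lem}

\begin{proof}
We have $H\Z/2^r=\operatorname{colim}\Sigma^{-m}K(\Z/2^r,m)$. Hence $z$ comes from a homotopy class $z'$ of $tmf(X_0;\tau)\wedge F$, for finite subcomplexes $X_0\subset X$ and $F\subset K(\Z/2^r,m)$. This spectrum is a natural summand of $tmf(X_0\times F;\tau)$. A lift of $Nz'$ would map to a lift of $Nz$.
\end{proof}

\subsection{Cohomology of $Z_\tau$ and of $tmf$}

\begin{thm}[\cite{Serre,Thomas,Stong}]\label{thm:Stong}
The ring $H^*(K)$ is polynomial on classes $\theta_m$ of degree $m$, one for each $m$ with $\alpha(m-1)=2$. Among them are
\[
\theta_{13}=Sq^6Sq^3\iota\qquad\text{and}\qquad\theta_{21}=Sq^{10}Sq^5Sq^2\iota.
\]
The ring $H^*(BSpin)$ is polynomial on the $w_m$ with $\alpha(m-1)\ge2$, and $\lambda^*\theta_m\equiv w_m$ modulo decomposables. The ring $H^*(BString)$ is polynomial on the $w_m$ with $\alpha(m-1)\ge3$.
\end{thm}

The Leray--Hirsch theorem for $BString\to Z_\tau\to X$ now gives
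\begin{equation}\label{eq:LH}
H^*(Z_\tau)=H^*(X)[\,w_m:\alpha(m-1)\ge3\,].
\end{equation}

\begin{thm}[\cite{HM,Mathew,BM}]\label{thm:tmf}
As a subalgebra of the dual Steenrod algebra,
\[
H_*(tmf)=\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots],
\]
and $\sigma_*\colon H_*(MString)\to H_*(tmf)$ is surjective.
\end{thm}

These two theorems give the following dimensions. All three groups vanish in the other degrees $0<k\le21$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$ & 8 & 12 & 14 & 15 & 16 & 20\\ \hline
$H_k(MString)$ & 1 & 1 & 1 & 1 & 2 & 2\\ \hline
$H_k(tmf)$ & 1 & 1 & 1 & 1 & 1 & 1\\ \hline
$H_k(I)$ & 0 & 0 & 0 & 0 & 1 & 1\\ \hline
\end{tabular}
\end{center}

\subsection{The Bockstein Spectral Sequences}

\begin{lem}\label{lem:Sq1}
Let $(B,e)$ be $(BSpin,2)$ or $(BString,3)$. The $Sq^1$-homology of $H^*(B)$ is polynomial on the following classes, in which $m$ is even:
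\begin{itemize}
\item $w_m^2$, for $\alpha(m)\ge e$;
\item a cycle $\tilde w_m$ congruent to $w_m$ modulo decomposables, for $\alpha(m)<e\le\alpha(m-1)$.
\end{itemize}
The torsion in $H^*(B;\Z_{(2)})$ is killed by $2$, and $L(B)/2$ is this polynomial algebra.
\end{lem}

\begin{proof}
For even $m$ we have $Sq^1w_m=w_{m+1}$ and $\alpha(m-1)\ge\alpha(m)$. For odd $n$, let $A_n$ be the subalgebra generated by the classes of degree at most $n$. It is closed under $Sq^1$. We pass inductively from $A_{m-1}$ to $A_{m+1}$.

If $\alpha(m)\ge e$, we tensor with $\F_2[w_m,w_{m+1}]$, whose homology is $\F_2[w_m^2]$. If $\alpha(m)<e\le\alpha(m-1)$, then $w_{m+1}$ is a cycle of odd degree in $A_{m-1}$. By induction it equals $Sq^1d$ for some $d\in A_{m-1}$, and we tensor with the polynomial algebra on the cycle $\tilde w_m=w_m+d$. In the remaining case nothing changes.

The homology lies in even degrees, so the Bockstein spectral sequence collapses at $E_2$.
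\end{proof}

In $H_*(tmf)$ the Bockstein sends $\zeta_k$ to $\zeta_{k-1}^2$. Its homology is again even, and
\begin{equation}\label{eq:tmf}
H_*(tmf;\Z_{(2)})/(2,\text{torsion})=\F_2[\zeta_1^8,\zeta_2^4].
\end{equation}

\section{The Orientation over $BE_8$ and $BE_8\times BE_8$}

\subsection{Computation below Dimension $21$}

\begin{thm}\label{thm:low}
For every $(X,\tau)$ and every $\Z_{(2)}$-module $A$, the map $\sigma_X$ is surjective on $H_n(-;A)$ for $n\le20$.
\end{thm}

\begin{proof}
The group $H^{16}(MString)$ has basis $w_{16}U$, $w_8^2U$, and the image of $H^{16}(tmf)$ is spanned by $Sq^{16}U=w_{16}U$. Since $p_4$ reduces to $w_8^2$, the class $p_4U$ restricts to a generator of $H^{16}(I)$. By the table, the resulting map $H\Z\wedge I\to\Sigma^{16}H\Z$ has $19$-connected fiber.

The class $p_4U$ is defined on $MSpin$, so this is a map of local systems over $K$ with constant target. It follows that the composite
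\[
H_j(I(X;\tau);A)\to H_j(MString(X;\tau);A)\to H_{j-16}(X;A)
\]
is an isomorphism for $j\le19$. The first map is therefore injective, and the long exact sequence gives the claim.
\end{proof}

\subsection{Computation in Dimension $21$}

Let $(X,\tau)$ be as in Theorem~\ref{thm:E8}, and let $x\in H^3(\Omega X)$ be the cohomology suspension of $\tau$. We use three facts.
\begin{enumerate}
\item[(a)] $X$ is $3$-connected and $H_5(X)=0$.
\item[(b)] $x^4\neq0$ and $(Sq^2x)^4\ne0$.
\item[(c)] $H^*(\Omega X)$ has no nonzero primitives in degrees $11$ and $19$.
\end{enumerate}
Fact (a) holds for $K$, and $BE_8\to K$ is an isomorphism in homotopy below degree $16$ \cite{BS}. For the other two, $H^*(\Omega K)$ is polynomial on generators $x_3,x_5,x_9,x_{17},\dots$ of degrees $2^j+1$ \cite{Serre}, and by \cite{AS}
\[
H^*(E_8)=\F_2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)\otimes E(x_{17},x_{23},x_{27},x_{29}).
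\]
In both cases $x_5=Sq^2x_3$. This gives (b). It also gives (c), since a nonzero primitive of odd degree in a connected commutative Hopf algebra is indecomposable.

\begin{lem}\label{lem:cycle}
If $u\in H^{20}(Z_\tau)$ and $Sq^1u=0$, then $u$ restricts to zero on $BString$.
\end{lem}

\begin{proof}
Let $m$ be $12$ or $20$, and let $v\in H^m(Z_\tau)$ satisfy $Sq^1v=0$. By \eqref{eq:LH} we may write $v\equiv aw_m+v_0$ modulo decomposables, with $a\in\F_2$ and $v_0\in H^m(X)$. We claim that $a=0$.

Applying $Sq^1$ and Theorem~\ref{thm:Stong}, we find that $a\,\tau^*\theta_{m+1}+Sq^1v_0$ is decomposable in $H^*(Z_\tau)$. By \eqref{eq:LH} the ring $H^*(X)$ is a retract of $H^*(Z_\tau)$, so this class is decomposable in $H^*(X)$. Its cohomology suspension therefore vanishes. The suspension of $v_0$ is primitive, hence zero by (c). The suspensions of $\tau^*\theta_{13}$ and $\tau^*\theta_{21}$ are
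\[
Sq^6Sq^3x=x^4\qquad\text{and}\qquad Sq^{10}Sq^5Sq^2x=(Sq^2x)^4.
\]
So $a=0$ by (b).

The case $m=20$ shows that $u$ restricts to $b\,w_8w_{12}$ for some $b\in\F_2$. Whitney sum with the generator of $\pi_8BString$ defines a map $\mu\colon S^8\times Z_\tau\to Z_\tau$ over $X$. Write $\mu^*u=1\times u+s\times v$, where $s$ generates $H^8(S^8)$. Then $Sq^1v=0$. The class $w_8$ is nonzero on $S^8$, so by the Whitney formula $v$ restricts to $b\,w_{12}$. The case $m=12$ gives $b=0$.
\end{proof}

\begin{thm}\label{thm:21}
The map $\sigma_X$ is not surjective on $H_{21}(-;\Z/4)$.
\end{thm}

\begin{proof}
Let $\beta$ be the mod $2$ Bockstein in homology. It commutes with the Thom isomorphism. Take the nonzero element of the kernel of $\sigma_*$ on $H_{20}(MString)$, and let $h$ be its image in $H_{20}(MString(X;\tau))$. By \eqref{eq:LH}, $h\ne0$. By Lemma~\ref{lem:cycle}, $h$ pairs trivially with the kernel of $Sq^1$, so $h=\beta y$ for some $y$ of degree $21$.

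Now $\beta\sigma_{X*}y=\sigma_{X*}h=0$, so $\sigma_{X*}y$ is the reduction of a class
\[
z\in H_{21}(tmf(X;\tau);\Z/4).
\]
Suppose that $z$ lifts to $MString(X;\tau)$, and let $y'$ be the reduction of a lift. Then $\beta y'=0$ and $\sigma_{X*}y'=\sigma_{X*}y$.

By (a), the table, and the Serre spectral sequence, $H_{21}(I(X;\tau))=0$. Thus $\sigma_{X*}$ is injective on $H_{21}$, and $y'=y$. This gives $h=0$, a contradiction.
\end{proof}

Theorem~\ref{thm:E8} follows from Theorems~\ref{thm:low} and \ref{thm:21} and Lemma~\ref{lem:finite}.

\section{The Orientation over $K(\Z,4)$}

Put $T=tmf(K;\iota)$, so that the universal twisted orientation is a map $MSpin\to T$ of spectra of finite type. The rational homology of $T$ is small. We compare it with a large family of classes on $K$ that are integral to high order.

For $r\ge1$, let $P_r\subset H^*(K)$ be the polynomial algebra on the classes $\theta_m^{2^r}$ with $m=2^a+2$ and $a\ge2$. It has infinitely many generators, so its total dimension through degree $n$ grows faster than any polynomial in $n$.

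\begin{lem}\label{lem:P}
Every element of $P_r$ lifts to $H^*(K;\Z/2^{r+1})$, and $\lambda^*$ embeds $P_r$ in $L(BSpin)/2$.
\end{lem}

\begin{proof}
The $r$-fold Pontryagin square of $\theta_m$ lifts $\theta_m^{2^r}$, which proves the first claim. By Theorem~\ref{thm:Stong}, $\lambda^*\theta_m^2$ is the sum of $w_m^2$ and a polynomial in squares of lower degree. Since $\alpha(m)=2$, Lemma~\ref{lem:Sq1} shows that it is indecomposable in $L(BSpin)/2$. Indecomposables of distinct degrees in a graded polynomial algebra are algebraically independent.
\end{proof}

We also need an elementary observation.
\begin{itemize}
\item[$(*)$] If $2^s$ kills the torsion in $H^*(Y;\Z_{(2)})$, then the mod $2^r$ reduction of any class in $H^*(Y;\Z/2^{r+s})$ lifts to $H^*(Y;\Z_{(2)})$.
\end{itemize}
Indeed, the integral Bockstein of the reduction is $2^s$ times that of the original class.

\subsection{Unbounded Cokernels}

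\begin{thm}\label{thm:torsion}
The torsion in $H_*(T;\Z_{(2)})$ has unbounded order.
\end{thm}

\begin{proof}
Suppose that it is killed by $2^s$, with $s\ge1$. The same is then true in cohomology. By Lemma~\ref{lem:P} and $(*)$, every class $aU\in H^*(T)$ with $a\in P_s$ has an integral lift. So the image of $L(T)/2\to L(MSpin)/2$ contains a copy of $P_s$.

On the other hand, $H^*(K;\Q)=\Q[\iota]$ and $\pi_*tmf\otimes\Q=\Q[c_4,c_6]$. By the Serre spectral sequence, the total rank of $L(T)$ through degree $n$ is $O(n^3)$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:coker}
No integer $N>0$ kills the cokernels of all the maps
\[
H_*(MSpin;\Z/2^r)\to H_*(T;\Z/2^r),\qquad r\ge1.
\]
\end{cor}

\begin{proof}
A torsion class $t\in H_*(T;\Z_{(2)})$ is the Bockstein of a class with coefficients in some $\Z/2^r$. If $N$ killed the cokernels, then $Nt$ would be the image of a torsion class of $MSpin$. Lemma~\ref{lem:Sq1} would give $2Nt=0$, contrary to Theorem~\ref{thm:torsion}.
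\end{proof}

\subsection{Other Possible Summands}

\begin{thm}\label{thm:rank}
Let $f$ be a self-map of the local system $MString$ over $K$ which is nonzero on $\pi_0$ of the fiber. Then the rank of the induced map on $H^{\le n}(MSpin;\Q)$ grows faster than any polynomial in $n$.
\end{thm}

\begin{proof}
We have $f^*U=NU$ for some nonzero $N\in\Z_{(2)}$. Choose $r$ with $2^r\nmid N$. Let $a$ run through the monomials of $P_r$, and lift each to $H^*(K;\Z/2^{r+1})$. By Lemma~\ref{lem:Sq1} and $(*)$, the pullback of this lift agrees mod $2^r$ with a class $b_a\in H^*(BSpin;\Z_{(2)})$.

With coefficients in $\Z/2^r$, the map $f^*$ is linear over $H^*(K;\Z/2^r)$. Therefore
\[
f^*(b_aU)\equiv Nb_aU\pmod{2^r}.
\]
So $f^*(b_aU)/N$ lies in $L(MSpin)$ and is congruent to $b_aU$ mod $2$. These classes are linearly independent by Lemma~\ref{lem:P}.
\end{proof}

Corollary~\ref{cor:coker} and Lemma~\ref{lem:finite} prove the first part of Theorem~\ref{thm:unbounded}. If the fiber of $E$ has polynomial growth, then so does $E(K;\iota)$, by the Serre spectral sequence. A map as in Theorem~\ref{thm:rank} cannot factor through such an $E$, which proves the second part.

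\section{The Orientation on Bundles of Rank $7$}

We have $H^*(BString(7);\Q)=\Q[p_2,p_3]$, so the two spectra in Theorem~\ref{thm:seven} have the same rational Betti numbers. It remains to show that one determinant in each degree is nonzero. We do so by finding lattices for which it is odd.

\subsection{Computation at $p=2$}

Write $L=L(BString)\subset\Q[p_2,p_3,\dots]$. By Lemma~\ref{lem:Sq1}, $L/2$ is polynomial on one class $u_i$ in each degree $4i\ge8$:
\[
u_i=\begin{cases}
w_{2i}^2 & \text{when }\alpha(i)\ge3,\\
\tilde w_{4i} & \text{when }\alpha(i)\le2.
\end{cases}
\]
The integers $i\ge2$ with $\alpha(i)\le2$ fall into two sets,
\[
D=\{2\cdot2^b,\ 3\cdot2^b: b\ge0\}\qquad\text{and}\qquad S=\{(2^a+1)2^b: a\ge2,\ b\ge0\}.
\]
The class $p_j$ reduces to $w_{2j}^2$, while $w_{2j+1}^2=Sq^1(w_{2j}w_{2j+1})$. Since $BString$ is $7$-connected, we obtain the following.
\begin{itemize}
\item[$(**)$] If $d\in H^{2i}(BString)$ is decomposable, then the class of $d^2$ in $L/2$ is a sum of products of two or more of $p_4,\dots,p_{i-1}$.
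\end{itemize}

\begin{lem}\label{lem:g}
For $i\in S$ there are classes $g_i\in L^{4i}$ with the following properties.
\begin{enumerate}
\item $2g_i=p_i-R_i$, where $R_i$ is a sum of products of two or more of the classes $p_j$ $(4\le j<i)$ and $g_j$ $(j\in S,\ j<i)$.
\item In $L/2$, we have $g_i\equiv u_i$ modulo decomposables.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. If $i$ is odd, then $\alpha(2i-1)=2$, so $w_{2i}$ is decomposable. By $(**)$ we find $R_i$ with $p_i\equiv R_i$ mod $2$.

If $i$ is even, then $i/2\in S$. By (2), the class of $g_{i/2}$ in $L/2$ is represented by a cycle $w_{2i}+d$ with $d$ decomposable. So $p_i=g_{i/2}^2+d^2$ in $L/2$, and $(**)$ again provides $R_i$. In both cases (1) defines $g_i$.

For (2), let $Y=S^4\wedge\mathbb{CP}^\infty$. Let $\xi\in\widetilde{KU}{}^0(Y)$ be the product of a generator of $\widetilde{KU}{}^0(S^4)$ with the reduced Hopf bundle. As $Y$ is $5$-connected, the underlying real bundle is classified by a map $Y\to BString$. With $s$ and $c$ the integral cohomology generators of the two factors, $ch(\xi)=s(e^c-1)$. Products vanish in the reduced cohomology of $Y$, so
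\[
c_{2i}(\xi)=\pm(2i-1)!\,ch_{2i}(\xi)=\pm(2i-1)\,sc^{2i-2}
\quad\text{and}\quad
p_i(\xi)=\pm2c_{2i}(\xi).
\]
Thus $g_i$ pulls back to an odd multiple of a generator, while decomposables pull back to zero. So $g_i$ is indecomposable in $L/2$, which has only one generator in degree $4i$.
\end{proof}

Let $J\subset L$ be the ideal generated by the $p_j$ with $j\ge4$ and the $g_i$ with $i\in S$. By Lemma~\ref{lem:g}(1),
\begin{equation}\label{eq:quot}
(L/J)\otimes\Q=\Q[p_2,p_3]=H^*(BString(7);\Q).
\end{equation}

\begin{lem}\label{lem:size}
In each degree, the dimension of $L/(2,J)$ is at most that of $\Q[p_2,p_3]$.
\end{lem}

\begin{proof}
In this quotient, $u_i=p_i=0$ if $\alpha(i)\ge3$, and $u_i$ is decomposable if $i\in S$. For $i\in D$ we have $u_i^2=p_{2i}+d^2$ with $d$ decomposable, and this vanishes by $(**)$. So the quotient is spanned by the square-free monomials in the $u_i$ with $i\in D$. These are counted by
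\[
\prod_{b\ge0}(1+t^{8\cdot2^b})(1+t^{12\cdot2^b})=\frac1{(1-t^8)(1-t^{12})}.\qedhere
\]
\end{proof}

Let $y_8$ and $y_{12}$ generate $H_*(BString;\Z_{(2)})/\text{torsion}$ in degrees $8$ and $12$. They are primitive, since this Hopf algebra vanishes in degree $4$ and in degrees not divisible by $4$. They therefore define a map to it from the primitively generated Hopf algebra $\Z_{(2)}[y_8,y_{12}]$. Let $\Gamma$ be the graded dual of $\Z_{(2)}[y_8,y_{12}]$, and let $\rho\colon L\to\Gamma$ be the dual ring map.

\begin{lem}\label{lem:rho}
We have $\rho(J)\subset2\Gamma$.
\end{lem}

\begin{proof}
The Whitney formula for Pontryagin classes holds modulo torsion. For $j=2a+3b$ it gives
\[
\langle p_j,y_8^ay_{12}^b\rangle=\langle p_2,y_8\rangle^a\langle p_3,y_{12}\rangle^b.
\]
Both pairings on the right are even, because $w_4=w_6=0$. If $j\ge4$, then $a+b\ge2$, so $\rho(p_j)\in4\Gamma$. Assume inductively that $\rho(g_j)\in2\Gamma$ for $j<i$. Then $\rho(R_i)\in4\Gamma$, so $\rho(g_i)\in2\Gamma$.
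\end{proof}

\begin{thm}\label{thm:lattice}
Let $\epsilon\colon BString\to BString$ be the identity or the inverse for Whitney sum. Then the composite
\[
L(tmf)\xrightarrow{\sigma^*}L(MString)\cong L\xrightarrow{\epsilon^*}L\to L/J
\]
is an isomorphism.
\end{thm}

\begin{proof}
In homology, $\epsilon_*$, the Thom isomorphism, and $\sigma_*$ are ring maps, and all three are isomorphisms below degree $16$. By \eqref{eq:tmf}, they induce an isomorphism
\[
\Z_{(2)}[y_8,y_{12}]\to H_*(tmf;\Z_{(2)})/\text{torsion}.
\]
By Lemma~\ref{lem:rho}, the mod $2$ reduction of its dual factors as
\[
L(tmf)/2\to L/(2,J)\to\Gamma/2.
\]
The first map is thus injective, and by Lemma~\ref{lem:size} it is bijective. Nakayama's lemma shows that $L(tmf)\to L/J$ is surjective. The source is free, and by \eqref{eq:quot} the target has the same rank in each degree. So the map is an isomorphism.
\end{proof}

\subsection{Computation over $\Q$}

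The map $\Sigma^7MTString(7)\to MString$ is induced by the stable class of $-V$. Taking $\epsilon$ to be the inverse in Theorem~\ref{thm:lattice} and using \eqref{eq:quot}, we see that its composite with $\sigma$ is an isomorphism in rational cohomology.

This composite is the fiber of a map of local systems over $K$, the first of which is formed from the fibers of $BSpin(7)\xrightarrow{-V}BSpin\to K$. Homotopy colimits preserve rational equivalences, and Theorem~\ref{thm:seven} follows.

To restate it, let $G_{2j}$ be the Eisenstein series of weight $2j$ whose coefficient of $q$ is $1$. Let $s_j$ be the $j$th power sum, written as a polynomial in the elementary symmetric functions $p_i$. Put
\[
W=\exp\Big(\sum_{j\ge2}\frac{2G_{2j}}{(2j)!}\,s_j\Big).
\]
The Witten class of a Spin bundle is $e^{G_2p_1}W$ \cite{Zagier}. Its coefficients lie in the polynomial ring $\Q[G_2,G_4,G_6]$ of quasimodular forms. Since $\sigma$ induces the Witten genus, Theorem~\ref{thm:seven} says that the coefficients of the monomials $G_4^aG_6^b$ in $W$ form a basis of $\Q[p_2,p_3]$, once the other Pontryagin classes are set to zero.

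\begin{cor}\label{cor:GRW}
For $k\ge2$, integration of the Witten class along the fibers is an isomorphism from the primitives of
\[
\operatorname*{colim}_g H_{4k-6}\big(B\mathrm{Diff}(\#^gS^3\times S^3,D^6);\Q\big)
\]
to the rational quasimodular forms of weight $2k$.
\end{cor}

\begin{proof}
Galatius and Randal-Williams identify this stable homology with that of $\Omega_0^\infty MTSpin(6)$ \cite{GRW}. Through fiber integration, the primitives are therefore dual to $H^{4k}(BSpin(6);\Q)$. This is the degree $4k$ part of $\Q[p_1,p_2,p_3]$, where $p_3$ is the square of the Euler class.

Let $\phi$ be a functional on it with $\phi(e^{G_2p_1}W)=0$. Separating powers of $G_2$ gives $\phi(p_1^jW)=0$ for all $j$. The coefficients of $W$ span $\Q[p_1,p_2,p_3]/(p_1)$, so they generate $\Q[p_1,p_2,p_3]$ as a $\Q[p_1]$-module. Hence $\phi=0$. The source and target have the same dimension.
\end{proof}

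\begin{remark}
The choice of prime matters. The coefficient of $c_4^2p_2^2$ in $W$ is $13/29030400$, so the analogue of Theorem~\ref{thm:lattice} at $p=13$ is already false in dimension $16$.
\end{remark}

\end{document}
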